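\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\mer}{\mathord{\curlywedge}}
\newcommand{\spl}{\mathord{\curlyvee}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
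\newcommand{\End}{\operatorname{End}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Quiver Schur algebras and the whole unipotent block]{Quiver Schur algebras and the whole unipotent block of $p$-adic $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the whole unipotent block of a general linear group over a $p$-adic field, in characteristic $\ell\neq p$ and integrally, by an explicit algebra of splits and merges acting on functions of Langlands parameters. The first layer of the block, which Miemietz and Stroppel graded by means of quiver Schur algebras, corresponds to a quotient. For odd $\ell$ we prove that the whole block, completed at a central character of weight $w$, is gradable if and only if $w<\ell$. In that case it is governed by an explicit nilpotent thickening of the quiver Schur algebra. We work out the example of $\GL_2(\mathbb{Q}_5)$ in characteristic $3$.
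\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be a finite extension of $\mathbb{Q}_p$ whose residue field has $q$ elements, and let $\FF$ be an algebraically closed field of characteristic $\ell>0$, $\ell\neq p$. Write $e$ for the order of $q$ in $\FF^\times$. Our subject is the \emph{unipotent block} $\cB$ of smooth $\FF$-representations of $G_n=\GL_n(E)$. By \cite{Chi,Dat18}, every other block is equivalent to the unipotent block of a product of such groups.

Let $I$ be an Iwahori subgroup. The representations killed by the annihilator of $\FF[I\backslash G_n]$ form a subcategory $\cB^1\subseteq\cB$, the \emph{first layer}, which Vign\'eras \cite{Vig03} identified with the modules over an affine Schur algebra. Miemietz and Stroppel \cite{MS} proved that the completion of this algebra at a central character is a completed quiver Schur algebra in the sense of \cite{SW}. So the completed first layer is graded. Their theorem does not describe the remaining layers. The closest later result known to us is due to Berry \cite{Ber24,Ber25}. She describes the bounded derived category of the block by a dg enhancement of the Schur algebra, and lists both an explicit form of this dg algebra and the structure of $\cB$ itself as open. For $n=2$ see also \cite{Li}, and for Schur algebras at pro-$p$ Iwahori level see \cite{BL}.

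\smallskip
{\bf Main results:} Let $Z_n$ be the ring of conjugation invariant functions on the scheme of pairs $(F,\sigma)$ of invertible $n\times n$ matrices with $\sigma F=F\sigma^q$ and $\sigma$ residually unipotent. For a composition $\la$ of $n$ put $Z_\la=\bigotimes_i Z_{\la_i}$. We define the \emph{Whittaker Schur algebra} $\cW$ as the algebra of operators on $\bigoplus_\la Z_\la$ generated by multiplications, by the splits $Z_{a+b}\to Z_{a,b}$, and by the merges
\[
(\mer f)(V)=\sum_{V=V_1\oplus V_2}\frac{\det\big(1-qF\mid (V_1\otimes V_2^\vee)^\sigma\big)}{\det\big(1-F\mid (V_1\otimes V_2^\vee)^\sigma\big)}\;f(V_1,V_2).
\]
The first result (Theorem~\ref{Morita}) is that, \emph{for all $n$ and all $\ell\neq p$, the integral unipotent block is equivalent to the category of $\cW$-modules}. Hence $\cB$ is the category of modules over $\cW\otimes\FF$. The first layer is recovered by setting $\sigma=1$.

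The second result settles whether the whole block is graded. A central character $\chi$ is a multiset of $n$ elements of $\FF^\times$. Its \emph{weight} $w$ is the largest number of copies of one coset of $\langle q\rangle$ that it contains. Let $\cB_\chi$ be the part of $\cB$ with generalised central character $\chi$. We prove (Theorem~\ref{main}) that, for odd $\ell$,
\[
\cB_\chi\text{ is gradable}\quad\Longleftrightarrow\quad w<\ell .
\]
Here gradings are required to be connected on the centre, as those of quiver Hecke and quiver Schur algebras are (Definition~\ref{gradable}). For $w<\ell$ we construct an explicit isomorphism with the completion of a graded algebra $\bA^m_\bd$, where $em+1$ is the $\ell$-part of $q^e-1$. It has the quiver Schur algebra as a graded quotient. For $w\geq\ell$ the first layer is still graded, but the whole block is not. In particular all $\cB_\chi$ are gradable precisely when $n<e\ell$.

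The hypothesis $q\not\equiv1\bmod\ell$ of the main theorem of \cite{MS} forces $\ell$ to be odd, so we cover all of its cases in positive characteristic, and also $e=1$. For $\ell=2$ the first result holds, but we do not decide gradability.

The strategy of comparing faithful representations generated by splits and merges is that of \cite{MS}. Our progenerator is parabolically induced from Gelfand--Graev representations. Such objects are familiar over $\mathbb{C}$, see \cite{BH,HSX}, and \cite{Vig03} uses a parahoric analogue. We depend on the work of Helm and Moss on the integral Bernstein centre, and on Shahidi's computation of local coefficients (for these in families see \cite{GK}). Shuffle products with Rankin--Selberg kernels appear in a global setting in \cite{KSV}, and the deformed crossing in Section~\ref{secthick} is of the kind found in affine wreath product algebras \cite{Sav}. The description by parameters is in the spirit of the categorical local Langlands correspondence \cite{Zhu}, which we do not use.

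\section{Preliminaries}
Let $O=W(\FF)[\sqrt q]$, so $O=W(\FF)$ for odd $\ell$. Let $K$ be an algebraic closure of its fraction field, with valuation $v_\ell$ normalised by $v_\ell(\ell)=1$. A bar over an $O$-algebra denotes $-\otimes_O\FF$.

\subsection{Parameters}
Consider the $O$-scheme of pairs $(F,\sigma)\in\GL_n^2$ with $\sigma F=F\sigma^q$. Let $R_n$ be the coordinate ring of the connected component containing the pairs with $\sigma=1$, and put $Z_n=R_n^{\GL_n}$. Both rings are reduced, flat and of finite type over $O$, see \cite{Hel20}. We regard $F$ as a geometric Frobenius and $\sigma$ as a generator of tame inertia.

The $K$-points of $Z_n$ are the classes of semisimple pairs in which $\sigma$ has $\ell$-power order. We call them \emph{parameters}, and view $Z_n$ as a ring of functions on them. In an irreducible parameter of dimension $d$, the eigenvalues of $\sigma$ form one orbit of size $d$ under $\zeta\mapsto\zeta^q$, and $F^d$ is a scalar.

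Direct sum gives a finite homomorphism $Z_n\to Z_\la=\bigotimes_iZ_{\la_i}$, see \cite[\S2]{DHKM}. The points above $V$ are the \emph{splittings} $(V_1,\dots,V_r)$ of $V$ of type $\la$. Call $V$ \emph{regular} if it is multiplicity free, and \emph{general} if no ratio of eigenvalues of $F$ on two different irreducible summands is $1$ or $q^{\pm1}$. Splittings of general parameters are dense in $\Spec Z_\la$, and $Z_n\to Z_\la$ is \'etale at them.

Setting $\sigma=1$ gives a surjection
\begin{equation}\label{unram}
Z_\la\longrightarrow O[X_1^{\pm1},\dots,X_n^{\pm1}]^{\fS_\la}.
\end{equation}
Its reduction to $\FF$ has nilpotent kernel, since semisimple pairs over $\FF$ have $\sigma=1$.

For parameters $V,V'$ without common summand put $U=V\otimes V'^\vee$ and
\[
\kappa(V,V')=\frac{\det(1-qF\mid U^\sigma)}{\det(1-F\mid U^\sigma)}.
\]
This is multiplicative in each variable. For characters with $\sigma=1$ it is $(qX-X')/(X-X')$. Let $[q]_\sigma=1+\sigma+\dots+\sigma^{q-1}$. As $(\sigma-1)F=F[q]_\sigma(\sigma-1)$, the operators $F$ and $F[q]_\sigma$ are conjugate on $U/U^\sigma$. Hence, for $V\oplus V'$ general,
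\begin{equation}\label{kappaint}
\kappa(V,V')=\frac{\det(1-F[q]_\sigma\mid U)}{\det(1-F\mid U)},\qquad \det([q]_\sigma\mid U)=q^{\dim U^\sigma};
\end{equation}
compare \cite[\S6]{HM15}. All determinants in \eqref{kappaint} lie in $Z_{a,b}$, where $a=\dim V$ and $b=\dim V'$. The last one is a unit, since it is a root of $\prod_{j=0}^{ab}(T-q^j)$.

\subsection{Representations}
Let $\cB_O$ be the unipotent block of smooth $O[G_n]$-modules \cite{Vig98,Hel16a}. We write $Q_\la\supset M_\la$ for the standard parabolic and Levi subgroups, $i_\la$ and $r_\la$ for normalised induction and restriction, and $X\times Y=i_{a,b}(X\boxtimes Y)$. These functors respect unipotent blocks. Let $\Wh$ be the exact functor of coinvariants for a fixed nondegenerate character $\psi$ of the upper unitriangular group. We use the geometric lemma \cite{BZ} and the following results.

\begin{enumerate}[(R1)]
\item \emph{Second adjointness} \cite{Dat09}. The open cell gives an embedding $Y\boxtimes X\hookrightarrow r_{b,a}(X\times Y)$. Restriction along it is an isomorphism $\Hom(X\times Y,\pi)\cong\Hom(Y\boxtimes X,r_{b,a}\pi)$. In particular $i_\la$ preserves finitely generated projectives.
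\item \emph{Whittaker modules} \cite{Hel16b}, \cite[\S3.1]{EH}. The unipotent summand $\Gamma_n$ of the compact induction of $\psi$ is finitely generated and projective, and represents $\Wh$ on $\cB_O$. Its endomorphism ring is the centre of $\cB_O$. The Jacquet integral gives a natural isomorphism $\Wh(i_\la X)\cong\Wh(X)$. A nonzero representation whose proper Jacquet modules vanish has $\Wh\neq0$.
\item \emph{The centre} \cite{HM18}. The local Langlands correspondence identifies the centre of $\cB_O$ with $Z_n$. It acts on $i_\la X$ and on $r_\la\pi$ through $Z_n\to Z_\la$.
\item \emph{Local coefficients} \cite{Sha}. Let $\pi_1,\pi_2$ be irreducible and generic over $K$. The standard intertwining operator $\pi_1\times\pi_2\to\pi_2\times\pi_1$ acts on $\Wh(\pi_1)\otimes\Wh(\pi_2)$ by $\gamma(0,\pi_1\times\pi_2^\vee,\psi)^{-1}$, up to a constant in $O^\times$ and values of central characters at $-1$.
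\item \emph{Local constants} \cite[Proposition 5.2]{HM15}. For a continuous family $U$ of Weil group representations over a noetherian $W(\FF)$-algebra $R$, Deligne's modified constants $\epsilon_0(U,\psi)$ are the values of a unit of $R$.
\end{enumerate}

A morphism $\tau\colon X\times Y\to Y\times X$ is a \emph{crossing} if its adjoint $r_{b,a}(X\times Y)\to Y\boxtimes X$ is the identity on the subobject in (R1). Equivalently, for $f$ supported on the open cell, $(\tau f)(1)$ is the usual intertwining integral.

\section{The Whittaker Schur algebra}
\subsection{Splits and merges}
\begin{definition}\label{defW}
The \emph{Whittaker Schur algebra} $\cW$ is the algebra of operators on $\bigoplus_\la Z_\la$, where $\la$ runs over the compositions of $n$, generated by
\begin{itemize}
\item the \emph{polynomials}: projection to some $Z_\la$ followed by multiplication with an element of $Z_\la$;
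\item the \emph{splits} $\spl\colon Z_{a+b}\to Z_{a,b}$, given by $(\spl f)(V_1,V_2)=f(V_1\oplus V_2)$;
\item the \emph{merges} $\mer\colon Z_{a,b}\to Z_{a+b}$, given for regular $V$ by
\begin{equation}\label{merge}
(\mer f)(V)=\sum_{(V_1,V_2)}\kappa(V_1,V_2)f(V_1,V_2),
\end{equation}
where the sum is over the splittings of $V$ of type $(a,b)$.
\end{itemize}
Splits and merges may be applied in any position of a composition.
\end{definition}
That $\mer f$ lies in $Z_{a+b}$ is part of Proposition~\ref{action}. Iterating gives $\spl_\la\colon Z_n\to Z_\la$ and $\mer_\la\colon Z_\la\to Z_n$. The latter is the sum over splittings of type $\la$, with kernel $\prod_{i<j}\kappa(V_i,V_j)$.

\subsection{A progenerator}
Put $\Gamma_\la=\boxtimes_i\Gamma_{\la_i}$, $\bP_\la=i_\la\Gamma_\la$ and $\bP=\bigoplus_\la\bP_\la$. By (R2) and (R3), $\Wh(\bP_\la)=\Hom(\Gamma_n,\bP_\la)=Z_\la$. Frobenius reciprocity and Yoneda's lemma give $r_\la\Gamma_n\cong\Gamma_\la$. From this isomorphism we obtain, by the two adjunctions, morphisms
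\[
\mathsf S\colon\Gamma_{a+b}\to\Gamma_b\times\Gamma_a,\qquad \mathsf M\colon\Gamma_a\times\Gamma_b\to\Gamma_{a+b}.
\]
By construction $\Wh(\mathsf S)=\spl$, and $\mathsf{SM}$ is a crossing.

\begin{lemma}\label{mackey}
The representation $\bP$ is a progenerator of $\cB_O$. Moreover
\[
r_\la\bP_\mu\cong\bigoplus_A\boxtimes_i\bP_{A_i},\qquad \Hom(\bP_\mu,\bP_\la)\cong\bigoplus_AZ_A,
\]
the latter as $Z_\la$-modules. Here $A$ runs over the matrices over $\mathbb{Z}_{\geq0}$ with row sums $\la$ and column sums $\mu$, $A_i$ is the $i$th row, and $Z_A=\bigotimes_{i,j}Z_{A_{ij}}$.
\end{lemma}
\begin{proof}
By (R1), $\bP$ is finitely generated and projective. Given $\pi\neq0$, choose $M_\la$ minimal with $r_\la\pi\neq0$. Then $\Wh(r_\la\pi)\neq0$ by (R2). By (R1) this is $\Hom(\bP_{\la'},\pi)$, with $\la'$ the reverse of $\la$. So $\bP$ generates.

The geometric lemma filters $r_\la\bP_\mu$ with the stated subquotients. They are projective, so the filtration splits. Finally $\Hom(\bP_\nu,\Gamma_a)$ is free of rank one over $Z_\nu$ by (R1), which gives the last formula.
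\end{proof}

\subsection{Generators}
\begin{proposition}\label{generators}
The algebra $\End(\bP)$ is generated by the $Z_\la$ and the morphisms $1\times\mathsf S\times1$ and $1\times\mathsf M\times1$.
\end{proposition}
\begin{proof}
Call a morphism \emph{elementary} if it lies in the subalgebra so generated. We use induction on $n$. Thus any product under $\times$ of morphisms of ranks less than $n$ is elementary. Let $T\colon\bP_\mu\to\bP_\la$. If $\la=\mu=(n)$ then $T\in Z_n$. If only $\la=(n)$, write $\bP_\mu=X\times Y$. By (R1), $T=\mathsf M\circ i_{a,b}(\phi)$ for some $\phi\colon X\boxtimes Y\to\Gamma_a\boxtimes\Gamma_b$, so $T$ is elementary. The case $\mu=(n)$ is dual.

Otherwise cut the compositions so that $\bP_\mu=X\times Y$ and $\bP_\la=X'\times Y'$, with positive ranks $a,b$ and $a',b'$. We can arrange $a\neq b'$ unless $\mu=(a,b)$ and $\la=(b,a)$. The double cosets in $Q_{a,b}\backslash G_n/Q_{a',b'}$ are totally ordered by closure. They are indexed by the solutions of
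\[
a=a_1+a_2,\quad b=b_1+b_2,\quad a'=a_1+b_1,\quad b'=a_2+b_2 .
\]
Let $C$ be a double coset such that $(Tf)(1)=0$ for all $f$ vanishing on $\overline C$. It suffices to find an elementary $T'$ such that $(Tf)(1)=(T'f)(1)$ for all $f$ vanishing on $\overline C\setminus C$. We may then pass to $T-T'$ and the next smaller double coset.

By Lemma~\ref{mackey}, $r_{a_1,a_2}X\boxtimes r_{b_1,b_2}Y$ is a direct sum of terms $X_1\boxtimes X_2\boxtimes Y_1\boxtimes Y_2$ with each factor of the form $\bP_\nu$. Write $\bar f$ for $f$ followed by the projection to this sum. Let $H=G_{a_2+b_1}$ be the middle diagonal block, $\dot w\in H$ the permutation exchanging its two sub-blocks, and $N$ the unipotent radical of $Q_{b_1,a_2}\subset H$. For $f$ vanishing on $\overline C\setminus C$ put
\[
\Psi f\colon y\longmapsto\int_N\bar f(\dot wuy)\,du\qquad(y\in M_{a',b'}),
\]
normalised by the usual modulus character. The geometric lemma says that $\Psi$ identifies the subquotient of $r_{a',b'}(X\times Y)$ belonging to $C$ with $\bigoplus(X_1\times Y_1)\boxtimes(X_2\times Y_2)$. So for such $f$ we have $(Tf)(1)=\phi(\Psi f)$, where $\phi$ is a morphism from this sum to $X'\boxtimes Y'$.

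Crossings $\tau\colon X_2\times Y_1\to Y_1\times X_2$ exist, because the filtration in Lemma~\ref{mackey} splits. They are elementary by induction if $a_2+b_1<n$. If $a_2+b_1=n$ then $a=b'$, so $X=\Gamma_a$ and $Y=\Gamma_b$, and we take $\tau=\mathsf{SM}$. Hence the composite
\[
T'\colon X\times Y\to\bigoplus X_1\times X_2\times Y_1\times Y_2\xrightarrow{1\times\tau\times1}\bigoplus X_1\times Y_1\times X_2\times Y_2\xrightarrow{i(\phi)}X'\times Y'
\]
is elementary. To compute $(T'f)(1)$, one applies $\tau$ to the function $h\mapsto\bar f(hy)$ on $H$, evaluates at $1$, and applies $\phi$ to the resulting function of $y$. Now $hy\in\overline C$ always, and $hy\in C$ only if $h$ lies in the open cell of $H$. So if $f$ vanishes on $\overline C\setminus C$, these functions on $H$ are supported on the open cell, and $(T'f)(1)=\phi(\Psi f)$.
\end{proof}

\subsection{A faithful representation}
\begin{proposition}\label{action}
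The action of $\End(\bP)$ on $\Wh(\bP)=\bigoplus_\la Z_\la$ is faithful. There is a unit $\epsilon\in Z_{a,b}$ such that $\Wh(\mathsf M)f=\mer(\epsilon f)$.
\end{proposition}
\begin{proof}
Let $V$ be general. Over $K$ there is a unique irreducible representation $\pi(V)$ with parameter $V$, and it is generic. The fibre of $\Gamma_n$ at $V$ has one-dimensional $\Wh$, so it equals $\pi(V)$. Therefore the fibre of $\bP_\la$ at $V$ is the direct sum, over the splittings of type $\la$, of the representations $\pi(V_1)\times\dots\times\pi(V_r)\cong\pi(V)$. The functor $\Wh$ is faithful on such sums. By Lemma~\ref{mackey}, a morphism which vanishes in all general fibres is zero. This proves the first claim.

In the fibre at $V$ we have $\Wh(\mathsf M)f=\sum c(V_1,V_2)f(V_1,V_2)$ for some scalars $c(V_1,V_2)$. Since $\Wh(\mathsf S)=\spl$, the component $\pi(V_1)\times\pi(V_2)\to\pi(V_2)\times\pi(V_1)$ of $\mathsf{SM}$ acts on $\Wh$ by $c(V_1,V_2)$. This component is a crossing between irreducible representations, so it is the standard intertwining operator. By (R4), $c^{-1}$ is the gamma factor of $U=V_1\otimes V_2^\vee$ up to a unit of $Z_{a,b}$. By definition,
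\[
\gamma(0,U,\psi)=\epsilon(U,\psi)\frac{\det(1-F\mid U^\sigma)}{\det(1-q^{-1}F^{-1}\mid U^\sigma)}=\frac{\epsilon_0(U,\psi)\,q^{\dim U^\sigma}}{\kappa(V_1,V_2)}.
\]
By (R5), $\epsilon_0$ is an invariant unit of $R_a\otimes R_b$, hence a unit of $Z_{a,b}$. So is $q^{\dim U^\sigma}$, by \eqref{kappaint}. This proves the formula at general parameters, and by continuity at regular ones.
\end{proof}

Combining Lemma~\ref{mackey} with Propositions~\ref{generators} and~\ref{action} gives our first result.

\begin{theorem}\label{Morita}
For all $n$ and all $\ell\neq p$, the functor $\Wh$ induces an isomorphism $\End(\bP)\cong\cW$. Hence $\cB_O$ is equivalent to the category of right $\cW$-modules, and $\cB$ to the category of right $\overline\cW$-modules.
\end{theorem}

By the two adjunctions we also have
\begin{equation}\label{rankone}
\Hom(\Gamma_n,\bP_\la)=Z_\la\circ\spl_\la,\qquad\Hom(\bP_\la,\Gamma_n)=\mer_\la\circ Z_\la,
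\end{equation}
both free of rank one over $Z_\la$. Composition is the pairing $(f,f')\mapsto\mer_\la(ff')$.

\section{Reduction and completion}
\subsection{Faithfulness in characteristic $\ell$}
\begin{proposition}\label{modl}
The algebra $\overline\cW$ acts faithfully on $\bigoplus_\la\overline Z_\la$. Its centre is $\overline Z_n$.
\end{proposition}
\begin{proof}
For two splittings $(V_i)$ and $(V'_i)$ of type $\la$ consider the function
\[
\prod_{i<j}\det(1-F\mid V_i\otimes V_j'^{\vee})\det(1-F\mid V'_i\otimes V_j^\vee)=\sum_sa_s\otimes b_s\in Z_\la\otimes Z_\la .
\]
It vanishes on any two different splittings of the same general parameter. By \eqref{kappaint} we obtain in $\cW$ the identity
\[
\sum_sa_s\,\spl_\la\mer_\la\,b_s=z:=\prod_{i<j}\det(1-F\mid V_i\otimes V_j^\vee)\det(1-F[q]_\sigma\mid V_i\otimes V_j^\vee).
\]
Let $T\colon\bP_\mu\otimes\FF\to\bP_\la\otimes\FF$ satisfy $\Wh(T)=0$. Since $\Gamma_n\otimes\FF$ embeds in the smooth induction of $\psi$, a morphism to it which vanishes on $\Wh$ is zero. So $\mer_\la b_sT=0$ for all $s$, and $zT=0$.

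Grade each ring $\overline Z_A$ of Lemma~\ref{mackey} by giving $F$ degree $i$ on $V_i$. Then $z$ is $1$ plus terms of negative degree, so it is not a zero divisor. Hence $T=0$.

A central element commutes with the polynomials, so it acts on each $\overline Z_\la$ by a multiplication. It commutes with the splits, so it lies in $\overline Z_n$.
\end{proof}

\subsection{The first layer}
The generators of $\cW$ descend along \eqref{unram}, where $\kappa$ becomes $\prod(qX_i-X_j)/(X_i-X_j)$. Let $\cW^1$ be the resulting algebra of operators on $\bigoplus_\la\FF[X_1^{\pm1},\dots,X_n^{\pm1}]^{\fS_\la}$. These are the operators by which the affine Schur algebra is studied in \cite{MS}.

\begin{corollary}\label{layer}
The subcategory $\cB^1$ corresponds to the $\overline\cW$-modules which factor through $\cW^1$.
\end{corollary}
\begin{proof}
Let $\pi$ be the principal series of the tautological unramified character over $L=\FF(X_1,\dots,X_n)$. It is irreducible and generic. It contains $\FF[I\backslash G_n]$ and is spanned by it over $L$, see \cite{Dat99}, so the two have the same annihilator.

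The space $\Hom(\bP_\la,\pi)$ has dimension $|\fS_n/\fS_\la|$ over $L$. Therefore $\Wh$ identifies it with the span of the evaluations $Z_\la\to L$ at the splittings of the parameter of $\pi$. A morphism to $\pi$ is determined by its effect on $\Wh$. So $T\colon\bP_\mu\to\bP_\la$ annihilates $\Hom(\bP,\pi)$ exactly when all these evaluations vanish on the image of $\Wh(T)$. This means that $T$ is zero in $\cW^1$.
\end{proof}

\subsection{Central characters and gradings}\label{seccompl}
A character $\chi\colon Z_n\to\FF$ is a multiset of $n$ eigenvalues in $\FF^\times$. Let $\widehat\cW_\chi$ be the completion of $\cW$ at its kernel. The category $\cB_\chi$ of representations in which each vector is killed by a power of $\ker\chi$ is the category of discrete $\widehat\cW_\chi\otimes\FF$-modules.

\begin{definition}\label{gradable}
We call $\cB_\chi$ \emph{gradable} if $\widehat\cW_\chi\otimes\FF$ is Morita equivalent to the completion $\prod_jB^j$ of a $\mathbb{Z}$-graded $\FF$-algebra $B=\bigoplus_jB^j$ with the following properties: $B$ is a finite module over its centre, and the centre is finitely generated, non-negatively graded and equal to $\FF$ in degree zero.
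\end{definition}

Until Section~\ref{secmain} we assume that $\chi$ lies in one coset of $\langle q\rangle$. After an unramified twist, $\chi$ contains $q^i$ with multiplicity $d_i$ for $0\leq i<e$, and $d_0=w$ is the smallest multiplicity. We view $\bd=(d_i)$ as a dimension vector for the cyclic quiver with arrows $i\to i+1$, and put $\delta=(1,\dots,1)$.

Write $\widehat Z_\bd$ for the completion of $Z_n$. It is a local ring of functions on the parameters whose eigenvalues of $F$ reduce to $\chi$. The completion of $\bigoplus_\la Z_\la$ is $\bigoplus_\bla\widehat Z_\bla$, where $\bla$ runs over the sequences of nonzero dimension vectors with sum $\bd$ and each $\widehat Z_\bla$ is local. We write $\bP_\bla$ for the corresponding projectives. Completion is flat, so \eqref{rankone} and both faithfulness statements remain true.

\section{Thickened quiver Schur algebras}\label{secthick}
\subsection{Rings of invariants}
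Let $C$ be a noetherian commutative ring and $g\in C[u]$ monic of degree $m\geq1$. Put $D=C[u]/(ug(u))$. Let $\Lambda_\bd$ be the ring of polynomials over $C$ in variables $x_{i,1},\dots,x_{i,d_i}$, for $0\leq i<e$, which are symmetric in the variables at each vertex. For $0\leq r\leq w=\min_id_i$ define the \emph{test ring}
\[
\cT_r=D[t]^{\otimes r}\otimes\Lambda_{\bd-r\delta}.
\]
Its elements are functions of $r$ \emph{cycles} $(t_s,u_s)$ and of some \emph{points} $(i,x)$. To \emph{dissolve} a cycle $(t,u)$ means to replace it by the $e$ points $(i,t)$.

\begin{definition}
Let $Y_\bd$ be the ring of tuples $h=(h_0,\dots,h_w)$, with $h_r\in\cT_r^{\fS_r}$, such that $h_r|_{u_r=0}$ is $h_{r-1}$ evaluated with the last cycle dissolved. Put $Y_\bla=\bigotimes_jY_{\la^j}$ for $\bla=(\la^1,\la^2,\dots)$.
\end{definition}
Dissolving all cycles embeds $\Lambda_\bd$ in $Y_\bd$. Each $\cT_r$ is finite over $\Lambda_\bd$, hence so is $Y_\bd$.

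\begin{lemma}\label{Ylemma}
There is an isomorphism of $C$-modules $Y_\bd\cong\bigoplus_{r=0}^w(u_1\cdots u_r\cT_r)^{\fS_r}$. In particular $Y_\bd$ is free over $C$ and commutes with base change. If $w!$ is invertible in $C$, then $Y_\bd$ is generated over $\Lambda_\bd$ by the power sums $p_{a,b}=\sum_st_s^au_s^b$ with $a\geq0$, $b\geq1$.
\end{lemma}
\begin{proof}
Use the decomposition $D=C\oplus uD$, and let $\phi_r$ be the component of $h_r$ in $u_1\cdots u_r\cT_r$. The compatibility conditions say precisely that $h_r=\sum_S\phi_{|S|}(S)$. Here $S$ runs over the subsets of the $r$ cycles, and the cycles outside $S$ are dissolved. This gives the isomorphism. The summands are invariants of permutation modules, so they are free and commute with base change.

By division of monic polynomials, $\Lambda_\bd[t_1,\dots,t_r]\to C[t_1,\dots,t_r]\otimes\Lambda_{\bd-r\delta}$ is onto. So $\phi_r$ is a $\Lambda_\bd$-linear combination of monomials $\prod_st_s^{a_s}u_s^{b_s}$ with all $b_s\geq1$. If $r!$ is invertible, the sum over subsets can be replaced by a sum over tuples of distinct cycles. The sum of such a monomial over these tuples is a polynomial in the $p_{a,b}$.
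\end{proof}

If $C$ is a domain and $ug$ has distinct roots, a \emph{configuration} is a multiset of points and of cycles with $g(u)=0$, of total dimension $\bd$, over an algebraic closure of the fraction field. We identify a cycle with $u=0$ with its dissolution. Then $Y_\bd$ consists of the functions on configurations which are given, for each $r$, by an element of $\cT_r$.

\subsection{Splits and merges}
The split $Y_{\mathbf a+\mathbf b}\to Y_{\mathbf a,\mathbf b}$ is given by union. To define merges, let $\Delta(u,u')=(ug(u)-u'g(u'))/(u-u')$ and put
\begin{align*}
\kappa^+\big((i,x),(j,x')\big)&=\frac{\big(x-x'+\delta_{i,e-1}\,g(0)\big)^{\delta_{j,i+1}}}{(x-x')^{\delta_{j,i}}},&
\kappa^+\big((t,u),(j,x')\big)&=1+\delta_{j,0}\frac{g(u)}{t-x'},\\
\kappa^+\big((t,u),(t',u')\big)&=1+\frac{\Delta(u,u')}{t-t'},&
\kappa^+\big((i,x),(t',u')\big)&=1+\delta_{i,e-1}\frac{g(u')}{x-t'},
\end{align*}
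where $i+1$ is read modulo $e$. At $u=0$ or $u'=0$ these formulae agree with the product over the dissolved cycle.

For $h\in Y_{\mathbf a,\mathbf b}$ we define $(\mer^+h)_r$ as a sum over all ways of distributing the points and the $r$ cycles into a first and a second part, of dimensions $\mathbf a$ and $\mathbf b$. A cycle $(t,u)$ either goes whole into one part, or is \emph{cut} at some $0<i<e$. Then its points at the vertices $i,\dots,e-1$ go to the first part and the others to the second. The summand is
\begin{equation}\label{mergeplus}
h(\text{first part},\text{second part})\cdot\prod_{\text{cut cycles}}g(u_s)\cdot\prod\kappa^+(\alpha,\alpha').
\end{equation}
The last product is over all $\alpha$ in the first part and $\alpha'$ in the second which do not come from the same cut cycle.

\begin{lemma}\label{pluslemma}
We have $\mer^+h\in Y_{\mathbf a+\mathbf b}$. On configurations with distinct coordinates, $\mer^+$ is given by \eqref{merge} with $\kappa$ replaced by the multiplicative extension of $\kappa^+$.
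\end{lemma}
\begin{proof}
By Lemma~\ref{Ylemma} we may take $C$ to be the polynomial ring over $\mathbb{Z}$ in the coefficients of $g$. The denominators in \eqref{mergeplus} are differences of the variables $t$ and $x$. Divisibility by these can be tested after extending scalars to an algebraic closure of the fraction field. There each $u_s$ is one of the distinct roots of $ug$.

Let $H$ be the function on configurations given by \eqref{merge} with kernel $\kappa^+$. Once the number of cycles with each nonzero value of $u$ is fixed, $H$ is a rational function. It has at most simple poles, along $x=x'$ for points at the same vertex and along $t=t'$ for cycles with the same $u$. It is symmetric in these pairs of variables, so it is a polynomial.

Now specialise $e$ points to a dissolved cycle. A term of $H$ vanishes if the first part contains $(i,t)$ and the second contains $(i+1,t)$ for some $i<e-1$. In the remaining terms the cycle is whole or cut, and the pairs inside a cut cycle contribute $g(0)$. A cycle with $u\neq0$ is never separated in $H$, in agreement with $g(u)=0$. So $(\mer^+h)_r$ is the pullback of $H$. This shows that it is regular, symmetric and compatible with $(\mer^+h)_{r-1}$.
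\end{proof}

\begin{definition}
Take $C=\FF$ and $g=u^m$. The \emph{thickened quiver Schur algebra} $\bA^m_\bd$ is the algebra of operators on $\bigoplus_\bla Y_\bla$ generated by the polynomials, the splits and the merges $\mer^+$. We grade $Y_\bla$ by $\deg u=1$ and $\deg x=\deg t=m$.
\end{definition}

Splits have degree $0$, and the merge of $(\mathbf a,\mathbf b)$ has degree $m\sum_ia_i(b_{i+1}-b_i)$. So $\bA^m_\bd$ is graded. It acts $Y_\bd$-linearly on a finite $Y_\bd$-module, and its centre is $Y_\bd$ by the argument in Proposition~\ref{modl}. Hence it satisfies the conditions of Definition~\ref{gradable}.

The generators descend along the surjections $Y_\bla\to\Lambda_\bla$, $h\mapsto h_0$. There they become the generators of the modified quiver Schur algebra of \cite[\S8]{MS}, which is isomorphic to the quiver Schur algebra by \cite[\S9]{MS}. So the latter is a graded quotient of $\bA^m_\bd$, up to rescaling degrees and shifting the gradings of projectives.

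\section{The isomorphism theorem for $w<\ell$}\label{seciso}
In this section $\ell$ is odd and $w<\ell$. Let $N$ be the $\ell$-part of $q^e-1$ and $m=(N-1)/e$. Write $q=\omega b$ in $O$, with $\omega^e=1$ and $b\equiv1\bmod\ell$. Then $b-1$ is $N$ times a unit.

\subsection{Coordinates on parameters}
Let $\widetilde D=O[\sigma]/(\sigma^N-1)$, and let $D$ be the ring of invariants of $\sigma\mapsto\sigma^q$. It is a local ring of functions on the $q$-orbits in $\mu_N$. It contains $N\one_0=\sum_{j}\sigma^j$, where $\one_0$ is the indicator function of the trivial orbit. Hence it contains the elements $\beta$ and $\omega_i$, for $0\leq i<e$, whose values are $q^e$ and $q^i$ on the trivial orbit, and $b$ and $\omega^i$ elsewhere.

\begin{lemma}\label{Dlemma}
We have $D=O[u]/(ug(u))$, where $g$ is monic with $g\equiv u^m\bmod\ell$, and $u=0$ is the trivial orbit. There is a unit $v\in D$ with $(ug)'=v(\beta-1)$. The function $(\beta-1)\one_{u=u'}$ lies in the maximal ideal of $D\otimes D$.
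\end{lemma}
\begin{proof}
Put $y=\frac1e\sum_{j=0}^{e-1}\omega^{-j}(\sigma^{q^j}-1)$. Then $y\equiv\sigma-1$ modulo $(\ell,(\sigma-1)^2)$, so $y$ generates $\widetilde D$. The automorphism multiplies $y$ by $\omega$. So the characteristic polynomial of $y$ has the form $G=yg(y^e)$, and $G\equiv y^N\bmod\ell$. Put $u=y^e$.

Computing $\Omega_{\widetilde D/O}$ in both presentations shows that $G'(y)/N$ is a unit, and it is invariant. Now $(ug)'$ equals $G'$ at $u=0$ and $G'/e$ elsewhere. Therefore
\[
\frac{\beta-1}{(ug)'}=\frac{e(b-1)}{G'}\Big(1+\Big(\frac{1+b+\dots+b^{e-1}}{e}-1\Big)\one_0\Big).
\]
The coefficient of $\one_0$ is divisible by $N$, so this is a unit of $D$. Finally $(\beta-1)\one_{u=u'}=v^{-1}\Delta(u,u')$.
\end{proof}

We apply Section~\ref{secthick} with $C=O$ and this $g$. Hats denote completion at the origin. An irreducible parameter in which $\sigma$ has order $N\ell^j$, with $j\geq1$, has dimension vector $\ell^j\delta$. Since $w<\ell$, such summands do not occur above $\chi$. So the parameters above $\chi$ are the configurations with coordinates of positive valuation, as follows.
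\begin{itemize}
\item The point $(i,x)$ is the character with $\sigma=1$ and $F=q^i(1+x)$.
\item The cycle $(t,u)$, for $u\neq0$, is the irreducible parameter of dimension $e$ with $F^e=(1+t)^e$ whose $\sigma$-eigenvalues form the orbit $u$.
\end{itemize}

\begin{proposition}\label{ZY}
As rings of functions, $\widehat Z_\bla=\widehat Y_\bla$ for all $\bla$.
\end{proposition}
\begin{proof}
It suffices to treat $\bla=(\bd)$. Over $\widetilde D[[t]]$ let $\Sigma=\operatorname{diag}(\sigma,\sigma^q,\dots,\sigma^{q^{e-1}})$. Let $c$ be the cyclic permutation matrix with $\Sigma c=c\Sigma^q$, and let $c=\sum_i\omega^i\varepsilon_i$ be its spectral decomposition. The pair $\big((1+t)\sum_i\omega_i\varepsilon_i,\ \Sigma\big)$ satisfies the defining relation, as one sees at each value of $\sigma$. It specialises to the cycle $(t,u)$ where $u\neq0$, and to its dissolution where $u=0$. Pulling back along direct sums of these families and of characters shows that $\widehat Z_\bd\subseteq\widehat Y_\bd$.

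Conversely, by Hensel's lemma the universal $F$ has spectral projectors $\varepsilon_i\in\widehat Z_\bd[F]$ for the residual eigenvalues $q^i$. Represent $u,\omega_i^{-1}\in D$ by polynomials in the universal $\sigma$, and put $\xi=\sum_i\varepsilon_i(\omega_i^{-1}F-1)$. Then $\xi$ acts by $x$ on a point and by $t$ on a cycle. The coefficients of $\det(1+T\varepsilon_i\xi)$ and the functions $\frac1e\operatorname{tr}(\xi^au^{b})=p_{a,b}$ are invariants, so they lie in $\widehat Z_\bd$. By Lemma~\ref{Ylemma} they generate $\widehat Y_\bd$ topologically.
\end{proof}

\subsection{A truncated logarithm}
It remains to turn the multiplicative shift in $\kappa$ into the additive shift in $\kappa^+$. A logarithm would do this, but is not integral. We only need it at the $w$ eigenvalues over the vertex $0$.

Let $P(T)\in\widehat\Lambda_\bd[T]$ be the monic polynomial of degree $w$ whose roots are the coordinates of the cycles and of the points at the vertex $0$. Write $T^-=\beta^{-1}(1+T)-1$, and $f[T,T']$ for the divided difference of a polynomial $f$.

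\begin{lemma}\label{log}
There is $f=\sum_{j\geq1}f_jT^j\in(D\otimes\widehat\Lambda_\bd)[T]$, with $f_1$ a unit, such that $f(T^-)\equiv f(T)-(ug)'$ modulo $P(T)$.
\end{lemma}
\begin{proof}
If $w=0$ take $f=T$. Otherwise, since $T-T^-=(\beta-1)\beta^{-1}(1+T)$, it suffices to solve $\beta^{-1}(1+T)f[T,T^-]\equiv v$ modulo $P$ with $\deg f\leq w$. This is a linear system of size $w$ over a local ring. Modulo the maximal ideal it reads $(1+T)f'\equiv v$ modulo $T^w$. Its matrix is triangular with diagonal entries $1,\dots,w$, so it is invertible because $w<\ell$. Moreover $f_1\equiv v$.
\end{proof}

Let $\Theta$ be the substitution $x\mapsto f(x)|_{u=0}$, $t_s\mapsto f(t_s)|_{u=u_s}$. As $f_1$ is a unit, it is an automorphism of every completed test ring. It is compatible with permutations and with dissolving. So it defines automorphisms of all $\widehat Y_\bla$ which commute with splits.

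\begin{proposition}\label{unit}
For any two adjacent parts of $\bla$, the ratio $\rho=\Theta(\kappa^+)/\kappa$ is a unit of $\widehat Y_\bla$.
\end{proposition}
\begin{proof}
It is enough to show that $\rho$ is given by a unit in each completed test ring. Both kernels are multiplicative, so we may consider a single pair of points or cycles. Let their coordinates be $z,z'$ and put $X=1+z$, $X'=1+z'$. If $P(z')=0$, Lemma~\ref{log} gives
\begin{equation}\label{shift}
f(z)-f(z')+(ug)'=f(z)-f(z'^-)=\beta^{-1}f[z,z'^-]\,(\beta X-X').
\end{equation}
All divided differences of $f$ are units.

For two points at the vertices $i,j$ we have $\kappa=(q^{i+1}X-q^jX')/(q^iX-q^jX')$. The denominator is a unit unless $i=j$, when it is $q^i(z-z')$. The numerator is a unit unless $j\equiv i+1$. In that case it is $q^j(z-z')$ if $i<e-1$, and $\beta X-X'$ if $i=e-1$. In the last case $j=0$, so \eqref{shift} applies. Hence $\rho$ is a unit.

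Now suppose that the pair involves a cycle, and assign $u=0$ to points. Where $u\neq u'$, both kernels equal $1$. Where $u=u'$, a direct calculation (a telescoping product if $u=0$) gives $\kappa=\prod_c(\beta X-cX')/(X-cX')$, where
\begin{itemize}
\item $c$ runs over $\omega_0,\dots,\omega_{e-1}$ for two cycles;
\item $c=q^j$ for a cycle followed by a point at the vertex $j$;
\item $c=q^{e-1-i}$ for a point at the vertex $i$ followed by a cycle.
\end{itemize}
A factor with $c\neq1$ has invertible denominator, and is congruent to $1$ modulo $\beta-1$. A factor with $c=1$ occurs exactly when $\kappa^+\neq1$. Then $\kappa^+=(z-z'+(ug)')/(z-z')$ and $P(z')=0$. By \eqref{shift}, the ratio of $\Theta(\kappa^+)$ to this factor is $\beta^{-1}f[z,z'^-]/f[z,z']$, which is again congruent to $1$ modulo $\beta-1$.

So $\rho=1+(\beta-1)\one_{u=u'}\,\eta$ with $\eta$ in the completed test ring. This is a unit by Lemma~\ref{Dlemma}.
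\end{proof}

\begin{theorem}[Isomorphism Theorem]\label{iso}
If $\ell$ is odd and $w<\ell$, then $\widehat\cW_\chi\otimes\FF\cong\widehat\bA^m_\bd$.
\end{theorem}
\begin{proof}
By Propositions~\ref{ZY} and~\ref{unit}, $\Theta$ is an isomorphism $\bigoplus\widehat Y_\bla\to\bigoplus\widehat Z_\bla$ which matches polynomials and splits. It carries $\mer^+$ to $\mer\circ\rho$, with $\rho$ a unit. Now reduce modulo $\ell$. Since $g\equiv u^m$, Lemma~\ref{Ylemma} and \eqref{mergeplus} show that the operators on the left become the generators of $\widehat\bA^m_\bd$. Those on the right generate $\widehat\cW_\chi\otimes\FF$, which acts faithfully by Proposition~\ref{modl}.
\end{proof}

\begin{remark}
Setting $u=0$ and using Corollary~\ref{layer}, we obtain an identification of the completed first layer with the completed quiver Schur algebra. It differs from that of \cite{MS} by a change of coordinates, because of $\Theta$.
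\end{remark}

\section{The obstruction for $w\geq\ell$}\label{secobs}
In this section $\ell$ is odd and $w\geq\ell$. We find a composite of a split and a merge which is nonzero and not invertible, although any grading would place it in degree zero.

Write $w$ as a sum of powers of $\ell$ according to its $\ell$-adic expansion, and call this composition $\nu'$. Replace one part $\ell^j$, with $j\geq1$, by $\ell$ parts $\ell^{j-1}$. The resulting composition $\nu=(\nu_1,\dots,\nu_s)$ satisfies
\begin{equation}\label{carry}
v_\ell\Big(\frac{w!}{\nu_1!\cdots\nu_s!}\Big)=1 .
\end{equation}
Put $\bd'=\bd-w\delta$, so that $d'_0=0$. Let $\bla=(\nu_1\delta,\dots,\nu_s\delta,\bd')$, omitting the last part if it is zero.

We will often use the following observation. Suppose that $\sigma=1$ and that the eigenvalues of $F$ are distinct. Then the kernel of a splitting is nonzero exactly when each union of initial parts is \emph{closed}, meaning that with $X$ it contains $qX$ whenever $qX$ is an eigenvalue.

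\subsection{A merge which survives reduction}
\begin{lemma}\label{survive}
For every unit $f\in\widehat Z_\bla$, the element $\mer_\bla f$ lies in the maximal ideal of $\widehat Z_\bd$, but not in $\ell\widehat Z_\bd$.
\end{lemma}
\begin{proof}
We evaluate at two regular parameters. First let $V$ be a regular sum of irreducible parameters with dimension vectors $\nu'_i\delta$, together with characters making up $\bd'$. Since $d_0'=0$, a splitting of type $\bla$ would group the parts of $\nu'$ into those of $\nu$. This is impossible, as $\nu$ has more parts. So $(\mer_\bla f)(V)=0$.

Next let $V'$ have $\sigma=1$ and distinct eigenvalues $1,q,\dots,q^{ew-1}$ and $X_1,X_2,\dots$, where the $X_j$ make up $\bd'$. Consider a splitting with nonzero kernel. Its first $k\leq s$ parts contain $\nu_1+\dots+\nu_k$ of the eigenvalues $1,q^e,q^{2e},\dots$, and their union is closed. By dimension it consists of the last $e(\nu_1+\dots+\nu_k)$ terms of $1,q,\dots,q^{ew-1}$. So there is only one such splitting, and its kernel telescopes to
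\[
\frac{[ew]_q!}{[e\nu_1]_q!\cdots[e\nu_s]_q!}\;\prod_j\frac{q^{ew}-X_j}{1-X_j}.
\]
The product is a unit, since $X_j\not\equiv1$. For odd $\ell$, the number $q^k-1$ is a unit unless $e\mid k$, and $v_\ell(q^{ek}-1)=v_\ell(q^e-1)+v_\ell(k)$. So by \eqref{carry}, $(\mer_\bla f)(V')$ has valuation $1$.

If $\mer_\bla f=\ell z$, then $z$ vanishes at $V$ and has a unit value at $V'$. This cannot happen in a local ring.
\end{proof}

\subsection{Rigidity of trace forms}
Let $A$ be a power series ring over $\FF$ in finitely many variables. Put $\widetilde S=A[[t_1,\dots,t_w]]$, $S=\widetilde S^{\fS_w}$ and $S_\nu=\widetilde S^{\fS_\nu}$, with trace $\Tr\colon S_\nu\to S$. We write $f(0)$ for the image of $f$ in the residue field.

\begin{lemma}\label{rigid}
Let $\theta$ be a $\FF$-algebra automorphism of $S$. Let $\theta_1,\theta_2$ be $\theta$-semilinear bijections of $S_\nu$ with $\Tr(\theta_1f\cdot\theta_2f')=\theta\Tr(ff')$. Then there is $c_1\in\FF^\times$ such that $(\theta_1f)(0)=c_1f(0)$ and $(\theta_2f)(0)=c_1^{-1}f(0)$ for all $f$.
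\end{lemma}
\begin{proof}
The automorphism $\theta$ preserves the discriminant ideal of $S_\nu/S$. As $\nu$ has at least two parts, the zero locus of this ideal is the branch divisor of $\widetilde S/S$. So $\widetilde S$ and its twist by $\theta$ are Galois covers of $S$ branched only along this divisor, both with ramification index $2\neq\ell$. By Abhyankar's lemma and purity of the branch locus \cite[Exp.~X]{SGA}, their normalised compositum is \'etale over $\widetilde S$, hence equal to $\widetilde S$. Thus $\theta$ lifts to an automorphism $\tilde\theta$ of $\widetilde S$.

The lift normalises $\fS_w$ and permutes the inertia groups in codimension one, which are generated by the transpositions. So it induces an inner automorphism of $\fS_w$, and we may assume that it commutes with $\fS_w$. Replacing $\theta_i$ by $\tilde\theta^{-1}\theta_i$, we may now assume $\theta=1$.

Let $\Omega=\fS_w/\fS_\nu$. The embeddings of $S_\nu$ in $\widetilde S$ identify $L=S_\nu\otimes_S\widetilde S$ with a lattice in $\widetilde S^\Omega$, and the trace form with the standard scalar product. Then $\theta_1$ is an $\fS_w$-equivariant $\Omega\times\Omega$ matrix over the fraction field, and $\theta_2$ is its inverse transpose. So $\theta_1$ preserves both $L$ and its dual $L^*$.

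We claim that $\theta_1$ has entries in $\widetilde S$. This can be checked at primes of height one. Away from the primes $h=t_i-t_j$ we have $L=\widetilde S^\Omega$. At $h$, the lattice $L$ is an orthogonal sum over the orbits of the transposition $(i\,j)$ on $\Omega$. A fixed point contributes $\widetilde S$. An orbit of size two contributes the span of $(1,1)$ and $(0,h)$, whose dual is spanned by $(1,0)$ and $h^{-1}(1,-1)$. Since $2$ is invertible, $L+hL^*=\widetilde S^\Omega$ there. This proves the claim, and the same holds for $\theta_2$.

Modulo the maximal ideal, $\theta_1$ is an $\fS_w$-invariant matrix over $\FF$. As $\Omega$ is transitive, all its row sums and column sums equal one scalar $c_1$. So $\theta_1$ and $\theta_2$ act on constant vectors by $c_1$ and $c_1^{-1}$. An element $f\in S_\nu$ reduces to the constant vector $f(0)$.
\end{proof}

\subsection{There is no grading}
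\begin{theorem}\label{nograding}
If $\ell$ is odd and $w\geq\ell$, then $\cB_\chi$ is not gradable.
\end{theorem}
\begin{proof}
All rings and modules in this proof are completed and reduced modulo $\ell$. We write $Z$ for the centre $\widehat Z_\bd\otimes\FF$. Suppose that $B$ is as in Definition~\ref{gradable}. The quotient of $B$ by the positive part of its centre is a finite-dimensional graded algebra. Its indecomposable projectives are gradable \cite{GG}, and their idempotents lift to $B^0$. So we can grade every $\bP_\bmu$, including $\Gamma=\bP_{(\bd)}$. Then $Z=\End(\Gamma)$ is graded with $Z^0=\FF$. The two spaces in \eqref{rankone} are graded, and their pairing is homogeneous. For $c\in\FF^\times$ let $\theta$ act by $c^j$ in degree $j$ on all these spaces.

\emph{Step 1: a stable subvariety.} By \eqref{unram}, geometric points of $\Spec Z$ are multisets of eigenvalues, and merges are computed there with $\sigma=1$. Let $\Sigma$ be the locus where the eigenvalues include $w$ full cosets $\{q^i(1+t_s)\}_{0\leq i<e}$. It is irreducible, with coordinate ring $S$ as in Lemma~\ref{rigid}, where $A$ is the completion of $\Lambda_{\bd'}$.

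For $0<j<e$ let $\bmu_j$ be the two-part sequence whose first part is $1$ at the vertices $0,\dots,j-1$ and $0$ elsewhere. The image $J_j\subset Z$ of the pairing for $\bmu_j$ is a $\theta$-stable ideal. Consider a point with distinct eigenvalues. Functions separate its splittings, so $J_j$ vanishes there exactly when there is no closed subset with the dimension vector of the first part of $\bmu_j$. This holds for all $j$ exactly when the point lies in $\Sigma$: follow $X,qX,q^2X,\dots$ from each of the $w$ eigenvalues $X$ at the vertex $0$.

The generic point of $\Sigma$ has distinct eigenvalues. Hence $\Sigma$ is an irreducible component of the zero locus of $\sum_jJ_j$. The divisible group $\FF^\times$ cannot permute finitely many components nontrivially. So $\theta$ preserves $\Sigma$ and acts on $S$.

\emph{Step 2: the pairing on $\Sigma$.} At the generic point of $\Sigma$, a splitting of type $\bla$ has nonzero kernel only if its first $s$ parts are unions of full cosets. In that case the kernel is $1$, because $\prod_{i=0}^{e-1}(q^{i+1}X-X')/(q^iX-X')=1$ over $\FF$. Therefore
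\[
\mer_\bla(ff')|_\Sigma=\Tr(\bar f\bar f'),
\]
where $f\mapsto\bar f$ is the surjective restriction $\widehat Z_\bla\otimes\FF\to S_\nu$. The trace form is nondegenerate. So the kernel of this restriction is the radical, on either side, of the $S$-valued pairing, and is $\theta$-stable. Thus the actions of $\theta$ on the two spaces in \eqref{rankone} descend to maps $\theta_1,\theta_2$ as in Lemma~\ref{rigid}.

\emph{Step 3: degrees.} Homogeneous elements span dense subspaces. So we can choose homogeneous elements $f_1\circ\spl_\bla$ and $\mer_\bla\circ f_2$, of degrees $n_1$ and $n_2$, with $f_1$ and $f_2$ units. Lemma~\ref{rigid} gives $c^{n_1}=c_1$ and $c^{n_2}=c_1^{-1}$. As $c$ was arbitrary, $n_1+n_2=0$. So $\mer_\bla(f_1f_2)$ lies in $Z^0=\FF$. By Lemma~\ref{survive} it is a nonzero element of the maximal ideal, a contradiction.
\end{proof}

\section{The main theorem}\label{secmain}
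Now let $\chi$ be arbitrary. It determines a dimension vector $\bd$ for a disjoint union of cyclic quivers, one for each coset of $\langle q\rangle$ that it meets. In each coset we take as vertex $0$ an element of minimal multiplicity. The weight $w$ is the largest of these minimal multiplicities. We define $\bA^m_\bd$ as in Section~\ref{secthick}, taking tensor products of the rings $Y$ over the cosets and putting $\kappa^+=1$ between different cosets.

\begin{theorem}\label{main}
Let $\ell$ be odd, and let $\chi$ be any central character of $\cB$, of weight $w$.
\begin{enumerate}[i.)]
\item If $w<\ell$, then $\cB_\chi$ is equivalent to the category of discrete modules over $\widehat\bA^m_\bd$, where $em+1$ is the $\ell$-part of $q^e-1$. In particular it is gradable, and depends only on $\FF$, $e$, $m$ and $\bd$.
\item If $w\geq\ell$, then $\cB_\chi$ is not gradable.
\end{enumerate}
Consequently $\cB_\chi$ is gradable for every $\chi$ if and only if $n<e\ell$.
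\end{theorem}
\begin{proof}
For one coset this is Theorems~\ref{Morita}, \ref{iso} and~\ref{nograding}. We describe the changes for several cosets.

For i.), lift the vertex $0$ of each coset to $O^\times$, and multiply $F$ by this lift in the coordinates of Section~\ref{seciso}. Proposition~\ref{ZY} holds with tensor products of test rings, since the spectral projectors separate the cosets. Apply Lemma~\ref{log} to each coset. In Proposition~\ref{unit}, two points from different cosets contribute a unit. A pair from different cosets involving a cycle has only factors with $c\not\equiv1$, so it contributes a unit as well.

For ii.), twist so that $\langle q\rangle$ is a coset realising $w$, with vertex $0$ at $1$. Put all eigenvalues outside this coset into $\bd'$. Section~\ref{secobs} uses about $\bd'$ only that it contains no eigenvalue at this vertex $0$, so it applies unchanged.

Finally, a character of weight at least $\ell$ exists exactly when $n\geq e\ell$.
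\end{proof}

\section{The example $\GL_2(\mathbb{Q}_5)$ in characteristic $3$}
Let $n=e=2$ and $\bd=(1,1)$. Then $w=1$, and Theorem~\ref{main}\,i.) applies. The first layer in this case is computed in \cite[\S10]{MS}.

\begin{proposition}
The algebra $\bA^m_\bd$ is $\FF[z]$ tensored with the path algebra of
\[
\xymatrix@C=4em{(0|1)\ar@<.6ex>[r]^{\mer_1}&(0,1)\ar@<.6ex>[l]^{\spl_1}\ar@<.6ex>[r]^{\spl_2}\ar@(ul,ur)^{u}&(1|0)\ar@<.6ex>[l]^{\mer_2}}
\]
modulo the relations $\spl_iu=0=u\mer_i$ for $i=1,2$, and $\mer_1\spl_1+\mer_2\spl_2=u^m$.
\end{proposition}
\begin{proof}
We have $Y_{(0|1)}=Y_{(1|0)}=\FF[x_0,x_1]$ and
\[
Y_\bd=\FF[x_0,x_1,u]/\big(u^{m+1},\,u(x_0-x_1)\big).
\]
The splits set $u=0$. By \eqref{mergeplus}, the merges are multiplication by $x_0-x_1$ and by $x_1-x_0+u^m$. So the relations hold, and with $z=x_0$ the given elements generate the algebra.

Put $r=\mer_1\spl_1$. By the relations, the quotient of the path algebra is spanned by the two outer idempotents and the elements $r^j$, $u^k$, $\spl_ir^j$, $r^j\mer_i$ and $\spl_ir^j\mer_{i'}$, for $j\geq0$ and $1\leq k\leq m$. These act on $\bigoplus_\bla Y_\bla$ by operators which are linearly independent over $\FF[z]$.
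\end{proof}

For $\GL_2(\mathbb{Q}_5)$ and $\ell=3$ we have $q^2-1=24$, so $m=1$ and the loop $u=\mer_1\spl_1+\mer_2\spl_2$ is redundant. The whole block and its first layer therefore have the same Ext-quiver at this central character. The first layer has the quadratic relation $u=0$, whereas the whole block has only the cubic relations $\spl_iu=0=u\mer_i$. For $m\geq2$ the loop gives one further self-extension of the cuspidal representation, which sits at the middle vertex.

\end{document}
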